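\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\To}{\mathbf{T}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cm}{\mathsf{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Fisher--Hartwig asymptotics for discrete Toeplitz determinants\\ and hard-core bosons on a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Fisher--Hartwig theorem for $n\times n$ Toeplitz determinants of measures carried by $m$ equally spaced points of the unit circle, where $n$ may be proportional to $m$. Complex root and jump singularities are allowed, and the error term is uniform in their positions. As an application we prove the conformal finite-size formula for the density matrix of $N$ hard-core bosons on a ring of $m$ sites, at every filling. It follows that the condensate contains $c\sqrt{m\sin(\pi N/m)}+O(1)$ particles for an explicit $c$. We also prove the Calabrese--Cardy formula, with its constant term, for the entanglement entropy of the XX ring.
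\end{abstract}

\section{Introduction}

We first find the asymptotics of discrete Toeplitz determinants with singular symbols. We then use them to prove two finite-size formulas for the XX spin chain that were predicted by conformal field theory. The starting point is an idea of Baik and Liu \cite{BL}: a discrete Toeplitz determinant is a continuous one times a Fredholm determinant, on contours that run on the two sides of the nodes.

\subsection{Discrete Toeplitz determinants with singular symbols}

Let $\Sigma$ be the unit circle, let $d\mu=\frac{dz}{2\pi iz}$, and let $\D=\{z:z^m=s\}$ with $|s|=1$. The points of $\D$ are called nodes. For $n<m$ set
\begin{equation}
\To_n(f,\D)=\det\Big[\frac1m\sum_{z\in\D}z^{k-j}f(z)\Big]_{j,k=0}^{n-1},
\qquad
\Tc_n(f)=\det\Big[\int_\Sigma z^{k-j}f\,d\mu\Big]_{j,k=0}^{n-1}.
\end{equation}
By the Cauchy--Binet formula,
\begin{equation}\label{eq:gas}
\To_n(f,\D)=m^{-n}\sum_{X\subset\D,\ |X|=n}\ \prod_{\{z,w\}\subset X}|z-w|^2\prod_{z\in X}f(z).
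\end{equation}
For $\alpha,\beta\in\C$ and $z=e^{i\vartheta}$, $0<\vartheta<2\pi$, define
\begin{equation}
\varphi_{\alpha,\beta}(z)=(1-z)^{\alpha+\beta}(1-z^{-1})^{\alpha-\beta}=\big(2\sin\tfrac\vartheta2\big)^{2\alpha}e^{i\beta(\vartheta-\pi)},
\end{equation}
and put $\varphi_{\alpha,\beta}(1)=0$. A Fisher--Hartwig symbol is a function
\begin{equation}\label{eq:symbol}
f(z)=e^{V(z)}\prod_{j=1}^J\varphi_j(z),\qquad \varphi_j(z)=\varphi_{\alpha_j,\beta_j}(z/z_j),
\end{equation}
where $z_1,\dots,z_J\in\Sigma$ are distinct and $V(z)=\sum_{l\in\Z}V_lz^l$ is analytic near $\Sigma$. We write $a_j=\alpha_j+\beta_j$, $b_j=\alpha_j-\beta_j$ and $V_\pm(z)=\sum_{l\ge1}V_{\pm l}z^{\pm l}$. Finally, set
\begin{equation}
\E=\exp\Big(\sum_{l\ge1}lV_lV_{-l}\Big)\prod_je^{-b_jV_+(z_j)-a_jV_-(z_j)}\prod_{j\ne k}\Big(1-\frac{z_k}{z_j}\Big)^{-a_jb_k}.
\end{equation}

The asymptotics of $\Tc_n(f)$ were conjectured by Fisher and Hartwig \cite{FH}, and established in increasing generality in \cite{Widom,Basor,BS,Ehrhardt,DIK}. Suppose that $\re\alpha_j>-\frac12$ and $\|\beta\|:=\max_{j,k}|\re(\beta_j-\beta_k)|<1$. Then, with $G$ the Barnes function,
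\begin{equation}\label{eq:classical}
\Tc_n(f)=e^{nV_0}\,n^{\sum_ja_jb_j}\,\E\,\Big(\prod_j\frac{G(1+a_j)G(1+b_j)}{G(1+2\alpha_j)}+o(1)\Big).
\end{equation}
For estimates that are uniform in the $z_j$, see \cite{CK,Fahs,BD}.

The theory of $\To_n(f,\D)$ is much less complete. For a positive analytic symbol, $\To_n(f,\D)/\Tc_n(f)\to1$ exponentially fast in $m-n$ \cite{BL}. A singular symbol, however, varies on the scale of the lattice, and when $n$ is comparable to $m$ the formula \eqref{eq:classical} has to be modified. This is the regime of a finite periodic chain at positive density. To our knowledge no general theorem was available for it.

Fix $J$, $V$, a number $\delta\in(0,1)$, and a compact set containing the $\alpha_j$ and $\beta_j$. We assume:
\begin{enumerate}[(a)]
\item $n\le(1-\delta)m$.
\item For each $j$ with $\re\alpha_j<0$, we have $n\ge\delta m$, and every node other than $z_j$ is at distance at least $\delta/m$ from $z_j$.
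\end{enumerate}
The points $z_j$ may depend on $n$ and $m$. Set $d_{jk}=1+n|z_j-z_k|$ and
\begin{equation}\label{eq:eps}
\eps=\frac1n+\max_{j\ne k}\ \frac1{d_{jk}}\prod_{l=1}^J\Big(\frac{d_{kl}}{d_{jl}}\Big)^{\re\beta_l},
\end{equation}
where the maximum is omitted if $J=1$. For fixed $z_j$ we have $\eps\asymp n^{\|\beta\|-1}$. For $J=2$ and arbitrary positions, $\eps\asymp d_{12}^{\|\beta\|-1}$.

\begin{thm}\label{thm:main}
Assume (a) and (b). There is $\eps_0>0$ such that, whenever $\eps\le\eps_0$,
\begin{equation}
\To_n(f,\D)=e^{nV_0}\,\E\,\Big(\prod_{j=1}^J\To_n(\varphi_j,\D)+O\big(\eps\, n^{\sum_j\re(a_jb_j)}\big)\Big),
\end{equation}
and $\To_n(\varphi_j,\D)=O(n^{\re(a_jb_j)})$. The number $\eps_0$ and the implied constants depend only on the fixed data.
\end{thm}

It remains to describe a single singularity. The \emph{offset} $\theta_j\in[0,1)$ of $z_j$ is defined by $\D=\{z_je^{2\pi i(l+\theta_j)/m}:l\in\Z\}$. We also need the chord length
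\begin{equation}
S(u)=\frac m\pi\sin\frac{\pi u}m .
\end{equation}

\begin{thm}\label{thm:one}
Let $\varphi=\varphi_{\alpha,\beta}$, $a=\alpha+\beta$, $b=\alpha-\beta$, and let $\theta$ be the offset of the point $1$.
\begin{enumerate}[(i)]
\item Let $m\to\infty$ and $n/m\to\rho\in(0,1)$. Suppose that $\theta\to\theta_*\in(0,1)$, or that $\theta=\theta_*=0$. Then $n^{-ab}\,\To_n(\varphi,\D)$ converges to a limit $\G(\alpha,\beta;\rho,\theta_*)$, which is an entire function of $(\alpha,\beta)$.
\item If $\alpha\in\R$, $|\re\beta|<\frac12$ and $0<\theta_*<1$, then $\G(\alpha,\beta;\rho,\theta_*)\neq0$.
\item Suppose that $\alpha=0$ and $0<\theta<1$, or that $\alpha=\frac12$ and $\theta=0$. Then as $n\to\infty$, uniformly under (a) and for bounded $\beta$,
\begin{equation}\label{eq:explicit}
\To_n(\varphi,\D)=\omega\,G(1+a)G(1+b)\,S(n)^{ab}\,\big(1+O(n^{-1})\big).
\end{equation}
Here $\omega=e^{2\pi i\beta(\theta-1/2)n/m}$ in the first case and $\omega=1$ in the second.
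\end{enumerate}
\end{thm}

The two theorems together give the lattice form of \eqref{eq:classical}.

\begin{cor}\label{cor:FH}
Fix a symbol \eqref{eq:symbol} with $\|\beta\|<1$. Let $n/m\to\rho\in(0,1)$, and let each offset $\theta_j$ approach a limit $\theta_{j*}$ as in Theorem~\ref{thm:one}(i). Then
\begin{equation}
\To_n(f,\D)=e^{nV_0}\,n^{\sum_ja_jb_j}\,\E\,\Big(\prod_j\G(\alpha_j,\beta_j;\rho,\theta_{j*})+o(1)\Big).
\end{equation}
\end{cor}

\begin{rmk}
In contrast to \eqref{eq:classical}, there is no restriction on the $\alpha_j$. For $m=2n$, the gas \eqref{eq:gas} is Tao's alternative circular unitary ensemble. The low even moments of its characteristic polynomial agree with those of the CUE; see \cite{RV}. Corollary~\ref{cor:FH} gives the asymptotics of all real moments at points between the nodes. By \eqref{eq:explicit}, the first absolute moment at a node is asymptotically $(2/\pi)^{1/4}$ times that of the CUE.
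\end{rmk}

\begin{rmk}
The proof expresses $\G$ through a convergent Fredholm series. We have a closed form only in the cases of Theorem~\ref{thm:one}(iii), which are the ones needed below. We do not treat the degenerate case $\|\beta\|=1$ of \cite{DIK}.
\end{rmk}

Baik and Liu compare $\To_n(f,\D)$ with $\Tc_n(f)$, and they remark that an auxiliary weight may be inserted. We compare it with a Bernstein--Szeg\H{o} weight, whose Christoffel--Darboux kernel is explicit and which is close to $f$ except within distance $O(1/n)$ of the singularities. The contours now have to cross the circle near each $z_j$, and the Fredholm determinant splits into one factor for each $z_j$. Separation of singularities goes back to Basor \cite{Basor}. Replacing a singularity by a smoothed copy and a local correction is also a step in \cite{BF}.

\subsection{Hard-core bosons on a ring}

Consider $N$ hard-core bosons on $\Z/m\Z$ with Hamiltonian $-\sum_x(\mathsf b_x^*\mathsf b_{x+1}+\mathsf b_{x+1}^*\mathsf b_x)$. This is the periodic XX chain with $N$ up spins. Identify the sites with the $m$th roots of unity. The normalized ground state is \cite{LSM}
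\begin{equation}\label{eq:psi}
\psi(X)=m^{-N/2}\prod_{\{z,w\}\subset X}|z-w|,\qquad |X|=N.
\end{equation}
Let $R(x)=\langle\psi,\mathsf b_0^*\mathsf b_x\psi\rangle$. The eigenvalues of the one-body density matrix are the occupation numbers $\lambda_k=\sum_{x=0}^{m-1}R(x)e^{2\pi ikx/m}$. The largest one, $\lambda_0$, is the size of the condensate.

Two limiting cases are understood. In the continuum ($m\to\infty$ at fixed $N$), Lenard \cite{Lenard} showed that $\lambda_0=O(\sqrt N)$. His problem was one of the origins of the Fisher--Hartwig conjecture. The asymptotics $\lambda_0\sim c\sqrt N$, conjectured by Dyson, were proved by Claeys and Krasovsky \cite{CK}; see \cite{FFGW} for the other $\lambda_k$. On the infinite chain, $R(x)$ is a continuous Toeplitz determinant of size $x$, and it decays like $x^{-1/2}$ \cite{McCoy,Ov07}.

On a finite ring, conformal invariance predicts that $x$ is replaced by $S(x)$. At half filling this can be read off from Cauchy determinants \cite{Ov04}. At other fillings the evidence we know of consists of formal summations of form factors \cite{KKMST} and numerics \cite{RM}.

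\begin{thm}\label{thm:bosons}
Let $m\ge3$, $1\le N\le m-1$, $\rho=N/m$ and $A=\frac{G(3/2)^4}{\pi\sqrt2}$. For $1\le x\le m-1$,
\begin{equation}\label{eq:R}
R(x)=A\,\sqrt{\frac{\sin\pi\rho}{S(x)}}\ \Big(1+O\Big(\frac1{S(x)\sin\pi\rho}\Big)\Big)
\end{equation}
with an absolute implied constant. For each fixed $k\in\Z$, uniformly in $N$ and $m$,
\begin{equation}\label{eq:lambda}
\lambda_k=A\,\frac{\Gamma(|k|+\frac14)}{\Gamma(|k|+\frac34)}\,\sqrt{m\sin\pi\rho}+O(1).
\end{equation}
\end{thm}

\begin{rmk}
The number $A=0.2941\ldots$ is the known amplitude for the infinite chain. Letting $m\to\infty$ in \eqref{eq:lambda} gives $\lambda_0=(1.542\ldots)\sqrt N+O(1)$. This is the theorem of \cite{CK}, with a bounded remainder.
\end{rmk}

\subsection{Entanglement entropy of the ring}

Consider $\ell$ consecutive sites in the same ground state, and let
\begin{equation}\label{eq:C}
\Cm=\Big[\frac{\sin(\pi N(x-y)/m)}{m\sin(\pi(x-y)/m)}\Big]_{x,y=1}^{\ell},
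\qquad
\Lambda=\frac{2m}\pi\sin\frac{\pi N}m\sin\frac{\pi\ell}m .
\end{equation}
The number of particles on these sites has moment generating function $\det(1+(e^t-1)\Cm)$. Their entanglement entropy is $\mathcal S=-\tr\big(\Cm\log\Cm+(1-\Cm)\log(1-\Cm)\big)$; see \cite{JK}. Jin and Korepin \cite{JK} evaluated $\mathcal S$ for the infinite chain from \eqref{eq:classical}. The dependence on $\ell/m$ was predicted in \cite{HLW,CC}. For recent work on the chain with a boundary, see \cite{Tierz}.

\begin{thm}\label{thm:entropy}
Let $1\le N,\ell\le m-1$ vary in any way such that $\Lambda\to\infty$. With $\beta=\frac t{2\pi i}$, uniformly on compact subsets of the strip $|\im t|<\pi$,
\begin{equation}\label{eq:FCS}
\det(1+(e^t-1)\Cm)=e^{tN\ell/m}\,G(1+\beta)^2G(1-\beta)^2\,\Lambda^{-2\beta^2}\big(1+O(\Lambda^{|\im t|/\pi-1})\big).
\end{equation}
Moreover,
\begin{equation}\label{eq:S}
\mathcal S=\frac13\log\Lambda+\int_\R\frac{\log|G(1+\frac{it}{2\pi})|}{\sinh^2(t/2)}\,dt+O\big((\log\Lambda)^{-1/2}\big).
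\end{equation}
\end{thm}

\subsubsection*{Organization of paper}

Section~\ref{sec:formula} constructs the reference weight and derives the Fredholm determinant formula. Theorems~\ref{thm:main} and~\ref{thm:one} are proved in Sections~\ref{sec:main} and~\ref{sec:one}. Section~\ref{sec:XX} contains the two applications. The letters $C$ and $c$ denote positive constants that depend only on the fixed data.

\section{A Fredholm determinant formula}\label{sec:formula}

\subsection{Bernstein--Szeg\H{o} weights}

For a kernel $K$ and a complex measure $\nu$, write
\begin{equation}\label{eq:series}
\det(1+K)_\nu=\sum_{r\ge0}\frac1{r!}\int\det[K(w_i,w_l)]_{i,l=1}^r\prod_{i=1}^rd\nu(w_i).
\end{equation}
For power series $F=\sum F_lz^l$ and $H=\sum H_lz^l$, write $\langle F,H\rangle=\sum_{l\ge1}lF_lH_l$. The next lemma is classical, and \eqref{eq:K} is the Gohberg--Semencul formula.

\begin{lm}\label{lm:BS}
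Let $p$ and $q$ be polynomials of degree at most $n$, with $p(0)=q(0)=1$ and no zeros in $|z|\le1$. Set $g(z)=1/(p(z)q(1/z))$ and
\begin{equation}\label{eq:K}
K(z,w)=\frac{p(z)q(1/w)-(z/w)^nq(1/z)p(w)}{1-z/w}.
\end{equation}
Then $\Tc_n(g)=\exp\langle\log p,\log q\rangle$. For every complex measure $\nu$ with compact support in $\C\setminus\{0\}$,
\begin{equation}\label{eq:ratio}
\det\Big[\int_\Sigma z^{k-j}g\,d\mu+\int z^{k-j}d\nu\Big]_{j,k=0}^{n-1}=\Tc_n(g)\det(1+K)_\nu .
\end{equation}
\end{lm}

\begin{proof}
The kernel $K$ is a polynomial of degree less than $n$ in each of $z$ and $1/w$. Let $0<|z|<1$ and $0\le l<n$, and integrate $K(z,w)w^lg(w)\,d\mu(w)$ over $\Sigma$. The first term of \eqref{eq:K} gives $z^l$, by the residue at $w=z$. The second term gives $0$, by expanding the contour to infinity. Hence the coefficient matrix of $K$ is the inverse of the Toeplitz matrix of $g$. Now \eqref{eq:ratio} follows from the Cauchy--Binet formula.

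The same argument shows that the Toeplitz matrices of every size $k\ge n$ are invertible. For $l\ge0$ we have $\int_\Sigma w^{-l}p\,g\,d\mu=\delta_{l0}$. By Cramer's rule, $\Tc_k(g)/\Tc_{k+1}(g)=p(0)=1$ for $k\ge n$. Thus $\Tc_n(g)=\lim_k\Tc_k(g)$, and this limit is given by the strong Szeg\H{o} theorem.
\end{proof}

\subsection{Polynomial approximation of a singularity}

Set $\sigma(z)=\frac1n+|1-z|$.

\begin{lm}\label{lm:poly}
Fix $\eta>0$ and let $a$ range over a compact subset of $\C$. For large $n$ there is a polynomial $p_a$ of degree at most $\eta n$, with $p_a(0)=1$, which has the following properties.
\begin{enumerate}[(i)]
\item For $|z|\le1$, $|p_a(z)|\asymp\sigma(z)^{-\re a}$.
\item For $|z|\le2$, $|p_a(z)|+\sigma(z)|p_a'(z)|\le C\sigma(z)^{-\re a}\max(1,|z|)^{\eta n}$.
\item For $|z|\le1$ let $e_a(z)=\log p_a(z)+a\log(1-z)$, with $e_a(0)=0$, and let $x=n|1-z|$. If $x\ge1$, then $|e_a(z)|\le C_Lx^{-L}$ for every $L$. If $x\le1$, then $|e_a(z)|\le C(1+|\log x|)$. Also $\log p_a(1)=a\log n+O(1)$.
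\item As $n\to\infty$, $n^{-a}p_a(e^{y/n})$ converges locally uniformly in $y\in\C$, and $\log p_a(e^{y/n})-a\log n$ converges for $\re y\le0$.
\end{enumerate}
\end{lm}

\begin{proof}
Fix a smooth function $\chi$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. For $|\gamma|\le\frac12$ write $(1-z)^{-\gamma}=\sum_lc_lz^l$, and for large $d$ set
\[
\tau(z)=\sum_{l\ge0}\chi(l/d)\,c_lz^l .
\]
The constants in the next two paragraphs do not depend on $\gamma$ or $d$.

The $i$th differences of $(c_l)$ are the coefficients of $(1-z)^{i-\gamma}$. For $l>i$ they are $O(|\gamma|l^{\re\gamma-1-i})$. Hence the coefficients of $(1-z)^L(\tau(z)-(1-z)^{-\gamma})$ vanish for $l<d/2$, and are $O(|\gamma|l^{\re\gamma-1-L})$ for $l\ge d/2$. The same holds for the derivative, with one more power of $l$. Summing, for $L\ge2$, $|z|\le1$ and $d|1-z|\ge1$ we get
\begin{equation}\label{eq:far}
\tau(z)(1-z)^\gamma=1+O\big(|\gamma|(d|1-z|)^{1-L}\big),\qquad |\tau'(z)|\le C|1-z|^{-\re\gamma-1}.
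\end{equation}

For $|z|\le1$ we also have $|\tau'(z)|\le\sum_{l\le d}l|c_l|\le C|\gamma|d^{\re\gamma+1}$. Summation by parts gives
\begin{equation}\label{eq:at1}
\tau(1)=\sum_l\Big(\chi\Big(\frac ld\Big)-\chi\Big(\frac{l+1}d\Big)\Big)\prod_{h=1}^l\Big(1+\frac\gamma h\Big).
\end{equation}
Only $l\asymp d$ contribute, and for these the product is $d^\gamma(1+O(|\gamma|))$. Therefore
\begin{equation}\label{eq:near}
\tau(z)=d^\gamma(1+O(|\gamma|))\qquad\text{for } |z|\le1,\ d|1-z|\le1.
\end{equation}

Fix an integer $k$ so large that, for $\gamma=a/k$, the errors in \eqref{eq:far} (with $L=2$) and in \eqref{eq:near} are less than $\frac14$. Take $d=\eta n/k$ and $p_a=\tau^k$. Then (i), (iii), and (ii) for $|z|\le1$ follow from these estimates. For (ii) with $|z|>1$, apply the maximum principle outside the disc to
\[
z^{-\lfloor\eta n\rfloor}p_a(z)\big(1-z^{-1}+n^{-1}\big)^{a}
\quad\text{and}\quad
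z^{-\lfloor\eta n\rfloor}p_a'(z)\big(1-z^{-1}+n^{-1}\big)^{a+1}.
\]
Finally, $n^{-\gamma}\tau(1)$, written as in \eqref{eq:at1}, and $n^{-\gamma-1}\tau'(e^{y/n})$ are convergent Riemann sums. This gives the first part of (iv). The second part follows from it, using (i) and \eqref{eq:near} to fix the branch.
\end{proof}

\subsection{The contours}

Let $f$ be as in Theorem~\ref{thm:main}. We may assume that $V_0=0$. Put $\Delta=\min(1,\min_{j\ne k}|z_j-z_k|)$. Exchanging $j$ and $k$ inverts the product in \eqref{eq:eps}. Hence, for small $\eps_0$,
\begin{equation}\label{eq:sep}
d_{jk}^{-1}\le\eps\quad(j\ne k),\qquad (n\Delta)^{-1}\le2\eps .
\end{equation}

Write $r(z)=\big|\log|z|\big|$, and fix $r_0\in(0,\frac14]$ such that $V$ is analytic in $r(z)<3r_0$. Take $\eta=\frac\delta{4(J+1)}$ in Lemma~\ref{lm:poly}. Let $p_V$ and $q_V$ be the Taylor polynomials of degree $\lfloor\eta n\rfloor$ of $e^{-V_+(z)}$ and $e^{-V_-(1/z)}$. Their relative errors are $O(e^{-cn})$ in $|z|\le e^{2r_0}$. Define
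\begin{equation}\label{eq:pq}
p(z)=p_V(z)\prod_jp_{a_j}(z/z_j),\qquad q(z)=q_V(z)\prod_jp_{b_j}(z_jz).
\end{equation}
These polynomials have degree at most $\delta n/4$. Let $g$ and $K$ be as in Lemma~\ref{lm:BS}.

For each $j$ let
\[
I_j=\big\{z_je^{2\pi iu/m}:\ \theta_j-\tfrac32\le u\le\theta_j+\tfrac12\big\},\qquad I=\bigcup_jI_j .
\]
The arc $I_j$ contains $z_j$ and two nodes. Each of its endpoints is midway between two nodes, at angular distance between $\pi/m$ and $3\pi/m$ from $z_j$. By \eqref{eq:sep}, the $I_j$ are disjoint.

To each arc $\{e^{i\vartheta}:\vartheta'<\vartheta<\vartheta''\}$ of $\Sigma\setminus I$ we attach the two curves
\[
z=\exp\big(i\vartheta\pm\min(\vartheta-\vartheta',\,\vartheta''-\vartheta,\,r_0)\big),\qquad\vartheta'\le\vartheta\le\vartheta'' ,
\]
oriented by increasing $\vartheta$. The symbol $f$ continues analytically to the lens between them. Let $\Sigma'$ be the union of all these curves. On $\Sigma'$ set
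\begin{equation}\label{eq:v}
v(z)=\frac{z^m}{s-z^m}\quad(|z|<1),\qquad v(z)=\frac s{z^m-s}\quad(|z|>1).
\end{equation}
The curves leave $\Sigma$ at angle $\pi/4$, from points where $z^m=-s$. Therefore $|v(z)|\le Ce^{-mr(z)}$ on $\Sigma'$.

\begin{prop}\label{prop:formula}
We have $\To_n(f,\D)=\Tc_n(g)\det(1+K)_\nu$, where
\begin{equation}\label{eq:nu}
\nu=\frac1m\sum_{z\in\D\cap I}f(z)\delta_z+\big(f\mathbf 1_{\Sigma\setminus I}-g\big)\,d\mu\big|_\Sigma+fv\,d\mu\big|_{\Sigma'} .
\end{equation}
\end{prop}

\begin{proof}
Let $F$ be a Laurent polynomial. The sum of $\frac1mFf$ over the nodes in one lens is the integral of $Ff\frac{z^m}{z^m-s}\,d\mu$ around its boundary. The fraction equals $1+v$ on the outer curve and $-v$ on the inner one, and the boundary traverses the inner curve backwards. We move the term $1$ back to $\Sigma$. Adding the lenses and the nodes in $I$ gives
\[
\frac1m\sum_{z\in\D}F(z)f(z)=\int_\Sigma Fg\,d\mu+\int F\,d\nu .
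\]
Now apply \eqref{eq:ratio}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

A superscript $(j)$ marks the objects of Section~\ref{sec:formula} built from the symbol $\varphi_j$ alone, with the same $\eta$ and $r_0$. We compare $\Tc_n(g)$, $K$ and $\nu$ with these objects, in that order. Set $x_j(z)=1+n|z-z_j|$. We often use the inequalities
\begin{equation}\label{eq:peetre}
d_{jl}/x_j(z)\le x_l(z)\le d_{jl}\,x_j(z).
\end{equation}

\subsection{The continuous determinant}

\begin{lm}\label{lm:ref}
We have $\Tc_n(g)=\E\prod_j\Tc_n(g^{(j)})\,(1+O(\eps))$ and $|\Tc_n(g^{(j)})|\asymp n^{\re(a_jb_j)}$.
\end{lm}

\begin{proof}
We expand $\langle\log p,\log q\rangle$ using \eqref{eq:pq}. Let $F(z)=\log p_{a_j}(z/z_j)$, and let $H$ be analytic in the closed disc with $H(0)=0$. Since $F=-a_j\log(1-z/z_j)+e_{a_j}(z/z_j)$,
\begin{equation}\label{eq:pair}
\langle F,H\rangle=a_jH(1/z_j)+\int_\Sigma e_{a_j}(z/z_j)\,z^{-1}H'(1/z)\,d\mu .
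\end{equation}

Take first $H(z)=\log p_{b_k}(z_kz)$. On $\Sigma$, Lemma~\ref{lm:poly}(i),(ii) and \eqref{eq:peetre} give $|H'(1/z)|\le Cn\,x_j(z)/d_{jk}$. By Lemma~\ref{lm:poly}(iii), the integral in \eqref{eq:pair} is then $O(1/d_{jk})$. For $k\ne j$ we obtain $-a_jb_k\log(1-z_k/z_j)+O(\eps)$. For $k=j$ the pairing is $\log\Tc_n(g^{(j)})$, and it equals $a_jb_j\log n+O(1)$.

For $H=\log q_V$, the right side of \eqref{eq:pair} is $-a_jV_-(z_j)+O(1/n)$. In the same way, the pairing of $\log p_V$ with $\log p_{b_j}(z_jz)$ is $-b_jV_+(z_j)+O(1/n)$. Finally, $\langle\log p_V,\log q_V\rangle=\sum_llV_lV_{-l}+O(e^{-cn})$.
\end{proof}

\subsection{The kernel}

Put $P_j=p(z_j)$ and $Q_j=q(1/z_j)$, and choose $\kappa_j$ with $\kappa_j^2=P_jQ_j$. By Lemma~\ref{lm:poly}(i),
\begin{equation}\label{eq:sizes}
|\kappa_j|^2\asymp\prod_l\Big(\frac{d_{jl}}n\Big)^{-2\re\alpha_l},
\qquad
\Big|\frac{P_jQ_k}{\kappa_j\kappa_k}\Big|\asymp\prod_l\Big(\frac{d_{kl}}{d_{jl}}\Big)^{\re\beta_l}.
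\end{equation}
Define
\[
\hat K_{jk}(z,w)=\Big|\frac wz\Big|^{n/2}\frac{K(z,w)}{n\kappa_j\kappa_k},
\qquad
h_j(z)=x_j(z)^Me^{(\frac12+\frac\delta4)nr(z)} .
\]
Let $\hat K^{(j)}$ be the kernel obtained in the same way from $K^{(j)}$ and $\kappa^{(j)}$.

\begin{lm}\label{lm:kernel}
If the constant $M$ is large enough, then for $r(z),r(w)\le r_0$ and $j\ne k$,
\begin{gather*}
|\hat K^{(j)}(z,w)|\le Ch_j(z)h_j(w),\qquad |\hat K_{jk}(z,w)|\le C\eps\,h_j(z)h_k(w),\\
|\hat K_{jj}(z,w)-\hat K^{(j)}(z,w)|\le C\eps\,h_j(z)h_j(w).
\end{gather*}
\end{lm}

\begin{proof}
Let $r(z)\le2r_0$ and $l\ne j$. Integrate the bound of Lemma~\ref{lm:poly}(ii) for the derivative along the segment from $z_j$ to $z$. Using Lemma~\ref{lm:poly}(i) and \eqref{eq:peetre}, we find
\[
\frac{p_{a_l}(z/z_l)}{p_{a_l}(z_j/z_l)}=1+O\big(d_{jl}^{-1}x_j(z)^Ce^{\eta nr(z)}\big).
\]
Also $p_V(z)/p_V(z_j)=1+O(x_j(z)/n)$, and $|p^{(j)}(z)/P^{(j)}|\le Cx_j(z)^Ce^{\eta nr(z)}$. Multiplying these estimates gives
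\begin{equation}\label{eq:phat}
\Big|\frac{p(z)}{P_j}\Big|\le Cx_j(z)^Ce^{\delta nr(z)/4},
\qquad
\Big|\frac{p(z)}{P_j}-\frac{p^{(j)}(z)}{P^{(j)}}\Big|\le C\eps\,x_j(z)^Ce^{\delta nr(z)/4}.
\end{equation}
The same bounds hold for $q(1/z)/Q_j$.

Suppose that $n|z-w|\ge1$. Then for all $j$ and $k$,
\[
n|1-z/w|\ge\tfrac14(1+n|z-w|)\ge\frac{d_{jk}}{4x_j(z)x_k(w)} .
\]
Insert this and \eqref{eq:phat} into \eqref{eq:K}. For $j=k$, both terms of the numerator are normalized by $P_jQ_j=\kappa_j^2$, and the first and third bounds follow. For $j\ne k$ we get the factor $(|P_jQ_k|+|Q_jP_k|)/(d_{jk}|\kappa_j\kappa_k|)$. It is $O(\eps)$ by \eqref{eq:sizes} and \eqref{eq:eps}.

Suppose that $n|z-w|<1$. The kernels $K$ and $K^{(j)}$ are polynomials in $z$, so we may apply the maximum principle on the circle $n|z'-w|=1$. On this circle $h_j(z')\asymp h_j(z)$ and $|z'|^{n/2}\asymp|z|^{n/2}$, and the previous case applies.
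\end{proof}

\subsection{The measure}

Let $\nu_j$ be the restriction of $\nu$ to the points whose nearest singularity is $z_j$, with ties broken arbitrarily. Set $\hat\nu_j=n\kappa_j^2\nu_j$ and $\hat\nu^{(j)}=n(\kappa^{(j)})^2\nu^{(j)}$.

\begin{lm}\label{lm:measure}
We have $\int h_j^2\,d|\hat\nu^{(j)}|\le C$ and $\int h_j^2\,d|\hat\nu_j-\hat\nu^{(j)}|\le C\eps$.
\end{lm}

\begin{proof}
We first bound $\hat\nu_j$. At every point where $f$ is evaluated in \eqref{eq:nu},
\begin{equation}\label{eq:fbound}
|\kappa_j^2f(z)|\le Cx_j(z)^C .
\end{equation}
Indeed, if $f(z)\ne0$, then by \eqref{eq:sizes} the left side is comparable to $\prod_l(n|z-z_l|/d_{jl})^{2\re\alpha_l}$. A factor with $\re\alpha_l\ge0$ is controlled by \eqref{eq:peetre}. If $\re\alpha_l<0$, then (b) gives $n|z-z_l|\ge c\,x_l(z)$, and \eqref{eq:peetre} applies again. Similarly $|\kappa_j^2g|\le Cx_j^C$ on $\Sigma$. We now take the three parts of \eqref{eq:nu} in turn.

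The two atoms of $\hat\nu_j$ have mass $O(1)$ and lie where $x_j=O(1)$.

On $\Sigma$ we have
\begin{equation}\label{eq:foverg}
\frac{f(z)}{g(z)}=\exp\Big(\sum_l\big(e_{a_l}(z/z_l)+e_{b_l}(z_l/z)\big)+O(e^{-cn})\Big).
\end{equation}
Since $x_l\ge x_j$ on the support of $\nu_j$, Lemma~\ref{lm:poly}(iii) shows that $|\kappa_j^2(f\mathbf 1_{\Sigma\setminus I}-g)|\le C_Lx_j^{-L}$ there, for every $L$.

On the part of $\Sigma'$ nearest to $z_j$ we have $r(z)\ge c|z-z_j|-C/m$. By (a), $(1+\frac\delta2)n\le(1-\frac\delta2)m$. Therefore
\[
h_j^2\,|\kappa_j^2fv|\le Cx_j^Ce^{-\delta mr/2}\le Ce^{-cx_j}.
\]

The parts of $\Sigma$ and $\Sigma'$ on which $x_j\le u$ have length $O(u/n)$. It follows that $\int h_j^2\,d|\hat\nu_j|\le C$. It also follows that the contribution from outside the disc $B_j=\{|z-z_j|\le r_0\Delta/10\}$ is $O(1/(n\Delta))$, which is $O(\eps)$. The same two bounds hold for $\hat\nu^{(j)}$.

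Inside $B_j$ the two measures are carried by the same nodes and curves. Write $\kappa_j^2f=U\cdot(\kappa^{(j)})^2\varphi_j$, where
\[
U(z)=e^{V(z)}p_V(z_j)q_V(1/z_j)\prod_{l\ne j}\varphi_l(z)\,p_{a_l}(z_j/z_l)\,p_{b_l}(z_l/z_j).
\]
By Lemma~\ref{lm:poly}(iii), $U(z_j)=1+O(\eps)$. Since $U'/U=O(1/\Delta)$ in $B_j$, we get $U=1+O(\eps x_j)$ there. On $\Sigma\cap B_j$, the terms with $l\ne j$ in \eqref{eq:foverg} are $O((n\Delta)^{-L})$, so
\[
\kappa_j^2g=U\cdot(\kappa^{(j)})^2g^{(j)}+O\big(x_j^C(n\Delta)^{-L}\big).
\]
Thus in $B_j$ the measure $\hat\nu_j$ equals $U\hat\nu^{(j)}$ plus a measure on $\Sigma$ with density $O(x_j^C(n\Delta)^{-L})$ with respect to $n|dz|$. Since $x_j\le Cn\Delta$ in $B_j$, the second measure contributes $O(\eps)$ when $L$ is large. The difference $(U-1)\hat\nu^{(j)}$ contributes $O(\eps)$ by the decay proved above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
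Take $J$ disjoint copies of the annulus $r(z)\le r_0$, and let $h=h_j$ on the $j$th copy. The determinant $\det(1+K)_\nu$ is the Fredholm determinant of the block kernel $(\hat K_{jk})$ with respect to the measure $(\hat\nu_j)$, because the normalizing factors cancel in \eqref{eq:series}. Likewise, $\prod_j\det(1+K^{(j)})_{\nu^{(j)}}$ is the Fredholm determinant of the block diagonal kernel $(\hat K^{(j)})$ with respect to $(\hat\nu^{(j)})$.

We compare the $r$th terms of the two series by changing one row, or one integration measure, at a time. By Hadamard's inequality and Lemmas~\ref{lm:kernel} and~\ref{lm:measure}, they differ by at most $\eps\,r^{1+r/2}C^r/r!$. Therefore
\[
\det(1+K)_\nu=\prod_j\det(1+K^{(j)})_{\nu^{(j)}}+O(\eps).
\]
Each factor on the right is $O(1)$, again by Hadamard's inequality. By Proposition~\ref{prop:formula}, it equals $\To_n(\varphi_j,\D)/\Tc_n(g^{(j)})$. Multiply by $\Tc_n(g)$ and use Lemma~\ref{lm:ref}.
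\end{proof}

\section{Proof of Theorem~\ref{thm:one}}\label{sec:one}

We use the following known formula \cite{BS}. For $\re\alpha>-\frac12$,
\begin{equation}\label{eq:pure}
\Tc_n(\varphi_{\alpha,\beta})=\frac{G(1+a)G(1+b)}{G(1+a+b)}\cdot\frac{G(n+1)G(n+1+a+b)}{G(n+1+a)G(n+1+b)} .
\end{equation}
The second fraction is $n^{ab}(1+O(1/n))$.

\subsection{Existence of the limit}

Conditions (a) and (b) hold for some $\delta>0$. Apply Proposition~\ref{prop:formula} with $J=1$, $z_1=1$ and $V=0$, and use the variable $y=m\log z-2\pi i\theta$. In a bounded region of the $y$-plane, the nodes, the arc $I$, the curves $\Sigma'$ and the function $v$ do not depend on $m$ once $m$ is large.

By Lemma~\ref{lm:poly}(iv), the kernel $\hat K_{11}$ and the functions $\kappa_1^2\varphi$ and $\kappa_1^2g$ converge pointwise on these sets. The bounds in Lemmas~\ref{lm:kernel} and~\ref{lm:measure} allow dominated convergence in \eqref{eq:series}. Hence $\det(1+K)_\nu$ converges.

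In \eqref{eq:pair}, with $H=\log p_b$, the difference $a\log p_b(1)-ab\log n$ converges by Lemma~\ref{lm:poly}(iv). The integral converges by dominated convergence. Hence $n^{-ab}\Tc_n(g)$ converges too, and the limit $\G$ exists.

The functions $n^{-ab}\To_n(\varphi,\D)$ are entire in $(\alpha,\beta)$ and locally bounded by Theorem~\ref{thm:main}. So the convergence is locally uniform and $\G$ is entire. This proves (i).

\subsection{Non-vanishing}

Suppose first that $\alpha\ge0$ and $\beta\in i\R$. Then $\varphi=|(1-z)^a|^2$ on $\Sigma$. Take $\eta=\delta/8$ in Lemma~\ref{lm:poly}, and define on $\Sigma$
\[
w(z)=|p_{-a}(z)|^2\big(1+C_0n^{-2}|p_1(z)|^2\big).
\]
We have $n^{-2}|p_1|^2\asymp(1+n|1-z|)^{-2}$. By Lemma~\ref{lm:poly}(i),(iii), $w\ge\varphi$ on $\Sigma$ if $C_0$ is large. Since $n\asymp m$ and $\theta_*\in(0,1)$, we also have $\sum_{z\in\D}|\log(w/\varphi)|\le C$.

The function $w$ is a trigonometric polynomial of degree at most $m-n$, so $\To_n(w,\D)=\Tc_n(w)$. By \eqref{eq:gas} and \eqref{eq:pure},
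\[
\To_n(\varphi,\D)\ge e^{-C}\To_n(w,\D)=e^{-C}\Tc_n(w)\ge e^{-C}\Tc_n(\varphi)\ge c\,n^{ab}.
\]
Thus $\G>0$.

Next let $\alpha<0$ and $\beta\in i\R$. The $m\times m$ discrete Toeplitz matrix of $\varphi$ is unitarily equivalent to multiplication by $\varphi$ on $\D$. Jacobi's identity for complementary minors therefore gives
\[
\To_n(\varphi_{\alpha,\beta},\D)=\To_{m-n}(\varphi_{-\alpha,-\beta},\D)\prod_{z\in\D}\varphi_{\alpha,\beta}(z).
\]
The product equals $(2\sin\pi\theta)^{2\alpha}e^{2\pi i\beta(\theta-1/2)}$, so again $\G>0$.

Finally, for real $\alpha$ and $|\re\beta|<\frac12$, we have $\re\varphi>0$ at every node. The matrix then has positive definite real part, so $\To_n(\varphi,\D)\ne0$. By Hurwitz's theorem in the variable $\beta$, the limit $\G$ has no zero in this strip. This proves (ii).

\subsection{Two explicit cases}

Let $\gamma=\beta-\alpha$ and $u=\gamma-j+k$. By continuity we may assume that $\gamma\notin\Z$. A geometric sum gives, for $0<\theta<1$,
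\begin{equation}\label{eq:entry}
\frac1m\sum_{z\in\D}z^{k-j}\varphi_{0,\gamma}(z)=e^{2\pi iu(\theta-1/2)/m}\,\frac{\sin\pi\gamma}{\pi S(u)} .
\end{equation}
These are the matrix entries when $\alpha=0$. When $\alpha=\frac12$ we have $\varphi=(1-z)\varphi_{0,\gamma}$. Subtracting two instances of \eqref{eq:entry} and letting $\theta\downarrow0$, we find that the entries are $\frac{\sin\pi\gamma}\pi\frac{S(1)}{S(u)S(u+1)}$.

Put $n'=n+2\alpha$. Cauchy's determinant formula gives
\begin{equation}\label{eq:cauchy}
\To_n(\varphi,\D)=\pm\,\omega\Big(\frac{\sin\pi\gamma}\pi\Big)^n\,
\frac{\prod_{0\le j<j'<n}S(j'-j)\prod_{0\le k<k'<n'}S(k'-k)}{\prod_{0\le j<n,\ 0\le k<n'}S(\gamma-j+k)} ,
\end{equation}
with a sign that does not depend on $m$. For $\alpha=\frac12$, use the formula of size $n+1$, send the parameter of the extra row to infinity, and subtract adjacent columns. Letting $m\to\infty$ shows that $\Tc_n(\varphi)$ is the same expression, with $\omega$ replaced by $1$ and $S(u)$ by $u$.

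Define
\[
H(u)=\log\frac{S(u)}u,\qquad \mathcal LF=\sum_{0\le k<n'}F(k)-\sum_{0\le j<n}F(j-\gamma).
\]
The function $H$ is even and $H(0)=0$. Hence
\[
\To_n(\varphi,\D)/\Tc_n(\varphi)=\omega\exp\big(\tfrac12\mathcal L_x\mathcal L_yH(x-y)\big).
\]
In both cases Taylor's formula gives
\[
\mathcal LF=aF(n)+bF(0)+O(n\max|F''|),
\]
where the maximum is over a complex neighbourhood of $[0,n]$ of bounded width. For $|u|\le(1-\frac\delta2)m$ we have $H^{(i)}(u)=O(m^{-i})$. Applying the last formula in $y$ to $H$ and to $H''$, and then in $x$, we get $\frac12\mathcal L_x\mathcal L_yH(x-y)=abH(n)+O(1/m)$. Since $ne^{H(n)}=S(n)$ and $G(1)=G(2)=1$, part (iii) follows from \eqref{eq:pure}. \qed

\section{The XX ring}\label{sec:XX}

In this section $\D=\{z:z^m=1\}$ and $\delta=\frac12$. All the $\alpha_j$ below are non-negative, so condition (b) is empty.

\subsection{Proof of Theorem~\ref{thm:bosons}}

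Exchanging particles and holes does not change $R(x)$ for $x\ne0$. So in \eqref{eq:R} we may assume that $N\le m/2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:trivial}
0\le R(x)\le\min(\rho,1-\rho)\le\sin\pi\rho\qquad(x\ne0).
\end{equation}
This proves \eqref{eq:R} when $S(x)\sin\pi\rho$ is below any fixed constant.

Otherwise let $w=e^{2\pi ix/m}$. By \eqref{eq:psi} and \eqref{eq:gas},
\[
R(x)=\frac1m\To_{N-1}\big(|z-1||z-w|,\D\big).
\]
The symbol has two singularities with $(\alpha,\beta)=(\frac12,0)$, and both have offset $0$. Here
\[
\E=|1-w|^{-1/2}=\Big(\frac{2\pi S(x)}m\Big)^{-1/2},\qquad \eps\asymp\frac1{S(x)\sin\pi\rho}.
\]
Theorems~\ref{thm:main} and~\ref{thm:one}(iii) give $R(x)=m^{-1}G(3/2)^4S(N)^{1/2}\E\,(1+O(\eps))$. This is \eqref{eq:R}.

We now sum over $x$. There are $O(1/\sin\pi\rho)$ values of $x\ne0$ with $S(x)\sin\pi\rho<1$. By \eqref{eq:trivial} they contribute $O(1)$ to $\lambda_k$, and so does $x=0$. Their contribution to the sum of the main terms of \eqref{eq:R} is $O(1)$ as well. For the other $x$, the errors in \eqref{eq:R} add up to $O\big((\sin\pi\rho)^{-1/2}\sum S(x)^{-3/2}\big)=O(1)$. Finally,
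\begin{align*}
\sum_{x=1}^{m-1}\frac{e^{2\pi ikx/m}}{\sqrt{S(x)}}
&=\sqrt{\pi m}\int_0^1\frac{\cos2\pi ku}{\sqrt{\sin\pi u}}\,du+O(1)\\
&=\sqrt m\,\frac{\Gamma(|k|+\frac14)}{\Gamma(|k|+\frac34)}+O(1).
\end{align*}
This proves \eqref{eq:lambda}. \qed

\subsection{Proof of Theorem~\ref{thm:entropy}}

Replacing $N$ by $m-N$ replaces $\Cm$ by a unitary conjugate of $1-\Cm$, and both assertions are invariant under this change. So we assume that $N\le m/2$.

Let $f$ equal $e^t$ on $\ell$ consecutive nodes and $1$ on the other nodes. The identity $\det(1+XY)=\det(1+YX)$ gives $\det(1+(e^t-1)\Cm)=\To_N(f,\D)$. Let $z_1$ and $z_2$ be the midpoints between nodes just before and just after this block. Then
\[
f(z)=e^{t\ell/m}\varphi_{0,-\beta}(z/z_1)\,\varphi_{0,\beta}(z/z_2).
\]
Both offsets are $\frac12$. We have $\E=|z_1-z_2|^{-2\beta^2}$, $S(N)|z_1-z_2|=\Lambda$, and $\eps\asymp\Lambda^{|\im t|/\pi-1}$. Thus \eqref{eq:FCS} follows from Theorems~\ref{thm:main} and~\ref{thm:one}(iii).

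The entropy involves arbitrarily large $t$, where \eqref{eq:FCS} is not uniform. The following a priori bound closes this gap.

\begin{lm}\label{lm:schatten}
For large $\Lambda$, $\tr(\Cm-\Cm^2)^{1/10}\le C\log\Lambda$.
\end{lm}

\begin{proof}
Extend the matrix \eqref{eq:C} to $1\le x,y\le m$. The result is an orthogonal projection $\Pi$. Hence $\Cm-\Cm^2=XX^*$, where $X$ is the block of $\Pi$ with $x\le\ell<y$. By transposing and rotating, we may assume that $\ell\le m/2$. Then $\Lambda\asymp N\ell/m$.

Split the rows into $O(\log\Lambda)$ intervals, each of one of two kinds. An interval of the first kind has length at most $u=m/N$. An interval of the second kind has length $u$ at most half its cyclic distance to the columns. We expand the entries in Taylor series in $x$ about the centre $x_0$ of the interval.

For the first kind, $\Pi(x,\cdot)$ has $\ell^2$ norm $O(u^{-1/2})$ for complex $x$ with $|x-x_0|\le u$, by Parseval's identity. For the second kind, the block is a sum of two matrices. Each differs from $[1/(2m\sin(\pi(x-y)/m))]$ by diagonal unitary factors, and the rows of that matrix satisfy the same bound on $|x-x_0|\le u$.

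In both cases the rows of the interval satisfy $|x-x_0|\le u/2$. By Cauchy's estimate, the $i$th Taylor term is a matrix of rank one and norm $O(2^{-i})$. Since $\tr|\cdot|^{1/5}$ is subadditive, $\tr|X|^{1/5}\le C\log\Lambda$.
\end{proof}

For $\lambda\in[0,1]$ and $|\im t|\le3$, let $\phi(\lambda,t)=\log(1-\lambda+\lambda e^t)-t\lambda$. Then
\begin{equation}\label{eq:KL}
-\lambda\log\lambda-(1-\lambda)\log(1-\lambda)=\int_\R\frac{\phi(\lambda,t)}{4\sinh^2(t/2)}\,dt ,
\end{equation}
because both sides vanish at $\lambda=0,1$ and have second derivative $-1/(\lambda(1-\lambda))$. This is a form of an identity of Klich and Levitov \cite{KL}. Define
\[
e(t)=\tr\phi(\Cm,t)-\frac{t^2}{2\pi^2}\log\Lambda-2\log\big(G(1+\beta)G(1-\beta)\big).
\]
We have $\int_\R t^2\,dt/(4\sinh^2(t/2))=2\pi^2/3$. So by \eqref{eq:KL}, the error term in \eqref{eq:S} equals $\int_\R e(t)\,dt/(4\sinh^2(t/2))$.

The function $e$ is analytic in $|\im t|\le3$, and $e(0)=e'(0)=0$. Since $\tr\Cm=N\ell/m$, \eqref{eq:FCS} gives $e(t)=O(\Lambda^{-c_0})$ on compact subsets of this strip, where $c_0=1-3/\pi$. In particular, the range $|t|\le1$ contributes $O(\Lambda^{-c_0})$ to the integral.

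For $|\arg\zeta|\le3$ we have $|\log(1+\zeta)|\le C|\zeta|^{1/10}$. Together with the symmetry $\phi(\lambda,t)=\phi(1-\lambda,-t)$, this gives
\[
|\phi(\lambda,t)|\le C(\lambda-\lambda^2)^{1/10}e^{|\re t|/10}.
\]
The Barnes term in $e(t)$ grows only polynomially in the strip. By Lemma~\ref{lm:schatten}, the function $F(t)=e(t)/(\cosh(t/10)\log\Lambda)$ is therefore bounded in $|\im t|\le3$, uniformly in $\Lambda$. On the segment $[-3i,3i]$ it is $O(\Lambda^{-c_0})$.

Apply the Phragm\'en--Lindel\"of principle in each half-strip, with the harmonic function $e^{-\pi|\re t|/6}\cos(\pi\im t/6)$. For real $t$ it yields $|F(t)|\le C\exp(-c_0e^{-\pi|t|/6}\log\Lambda)$. Hence the range $|t|\ge1$ contributes at most
\[
C\log\Lambda\int_1^\infty e^{-9t/10}\exp\big(-c_0e^{-\pi t/6}\log\Lambda\big)\,dt\le C(\log\Lambda)^{1-27/(5\pi)} .
\]
Since $27/(5\pi)>3/2$, this proves \eqref{eq:S}. \qed

\end{document}
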